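\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Quasi-polynomiality of orbifold $r$-spin Hurwitz numbers]{A short proof of the quasi-polynomiality of orbifold $r$-spin Hurwitz numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

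\begin{abstract}
We give a short proof of the theorem of Kramer, Lewanski, Popolitov, and Shadrin that the connected $q$-orbifold $r$-spin Hurwitz numbers are quasi-polynomial. We write them as an explicit factor times a polynomial in one ramification order, by a formula that remains valid when this order is negative. The correlators vanish at negative orders, and the theorem follows by dividing the polynomial by the resulting linear factors. The same formula also gives the $(0,1)$- and $(0,2)$-functions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Quasi-polynomiality and ELSV-type formulas}
The ELSV formula~\cite{ELSV} shows that a single Hurwitz number with ramification profile $(\mu_1,\dots,\mu_n)$, suitably normalized, is $\prod_i\mu_i^{\mu_i}/\mu_i!$ times a polynomial in the $\mu_i$. This property is known as quasi-polynomiality. It was later proved without intersection theory, for single Hurwitz numbers in~\cite{DKOSS} and for orbifold Hurwitz numbers in~\cite{DLPS,KLS}. Such direct proofs matter because quasi-polynomiality is an ingredient in proofs of topological recursion, from which ELSV-type formulas follow in turn.

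\subsection{The \texorpdfstring{$q$}{q}-orbifold \texorpdfstring{$r$}{r}-spin Hurwitz numbers}
Fix positive integers $q$ and $r$, and put $N=qr$. The $q$-orbifold $r$-spin Hurwitz number $h^\circ_{g;\vec\mu}$ counts connected genus $g$ covers of the sphere with profiles $\vec\mu=(\mu_1,\dots,\mu_n)$ and $(q,\dots,q)$ over two points, and with completed $(r+1)$-cycles~\cite{OPa} over the other branch points. Kramer, Lewanski, Popolitov, and Shadrin proved in~\cite[Theorem 4.2]{KLPS} that for $2g-2+n>0$
\[
h^\circ_{g;\vec\mu}=\prod_{i=1}^n\frac{\mu_i^{\lfloor\mu_i/N\rfloor}}{\lfloor\mu_i/N\rfloor!}\cdot P(\mu_1,\dots,\mu_n),
\]
where the polynomial $P$ depends on the residues of the $\mu_i$ modulo $N$. For $q=1$ this had been predicted by Zvonkine's $r$-ELSV conjecture, see~\cite{SSZ}. The conjecture and its orbifold version were then proved in~\cite{DKPS}, building on this theorem.

\subsection{Earlier proofs}
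The proof in~\cite{KLPS} uses a version of the $\cA$-operators of Okounkov and Pandharipande~\cite{OPb}. An analysis of iterated differences and Stirling numbers shows that their correlators are rational in $\mu_1$. The residues at the negative poles are expressed through the inverses of the $\cA$-operators and are shown to cancel in the inclusion-exclusion formula. A further pole at $\mu_1=0$ and a bound on the degree each require an argument of their own. Related methods are applied to double Hurwitz numbers in~\cite{BDKLM} and to leaky Hurwitz numbers in~\cite{WY}.

A second route is to prove topological recursion first and deduce quasi-polynomiality from it. Bychkov, Dunin-Barkowski, Kazarian, and Shadrin do this in~\cite{BDKSb}, by analysing the poles of the sums over graphs that they obtained in~\cite{BDKSa}. Topological recursion can also be derived from symplectic duality~\cite{ABDKS}; see~\cite{HK} for the leaky case. These results are much more general than the theorem above, and they rest on a substantial body of theory.

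\subsection{The present proof}
Fix $g$ and $\mu_2,\dots,\mu_n$, and write $\mu_1=Nm+\eta$ with $\eta$ fixed. A single expansion at infinity (Lemma~\ref{lem:entries}) shows that the Hurwitz number has the form
\[
\frac{\mu_1^m}{(m+K)!}\,S(m)
\]
for some integer $K\geq0$ and some polynomial $S$. The correlator that defines the Hurwitz number also makes sense for $\mu_1<0$, where it is given by the same formula and is zero. Hence $S$ is divisible by $(m+1)\cdots(m+K)$, which is what the theorem asserts.

Thus there are no poles to cancel and no operators to invert, and the degree bound comes with the formula. The proof uses only the basic relations of the semi-infinite wedge space, recalled in Section~\ref{sec:wedge}.

Several ingredients are borrowed. The conjugation that defines the $\cA$-operators is due to~\cite{OPb}, and the finite-difference expression~\eqref{eq:difference} appears in~\cite[Section 3]{KLPS}. Treating one variable at a time, with the energy making all sums finite, is the strategy of~\cite{DKOSS,KLS,KLPS}. The vanishing at negative orders comes from the same commutation relation that cancels the residues in~\cite{KLPS}, and negative orders are used in~\cite{BDKSa} to sum the $n$-point functions. Our contribution is the formula of Lemma~\ref{lem:entries}, valid for both signs of the order, and its use in a divisibility argument.

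\subsection{Organization of the paper}
Section~\ref{sec:wedge} fixes the notation. Section~\ref{sec:A} defines the Hurwitz numbers and computes the $\cA$-operators. Section~\ref{sec:poly} proves the theorem. Section~\ref{sec:unstable}, which is not needed for that proof, recovers the results of~\cite{KLPS} on the two unstable cases.

\section{The semi-infinite wedge space}\label{sec:wedge}

The facts in this section are standard; see~\cite[Section 2]{OPa} or~\cite{Joh}. Let $\Z'=\Z+\frac12$. The charge zero space $\cV_0$, which we take over the field $\Q((\hbar))$, has a basis
\[
v_\lambda=\underline{\lambda_1-\tfrac12}\wedge\underline{\lambda_2-\tfrac32}\wedge\cdots
\]
indexed by partitions. The \emph{energy} of $v_\lambda$ is $|\lambda|$. We write $|0\rangle=v_\emptyset$, denote by $\langle0|$ the coefficient of $v_\emptyset$, and put $\langle\cB\rangle=\langle0|\cB|0\rangle$ for an operator $\cB$.

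For distinct $i,j\in\Z'$, the operator $E_{i,j}$ replaces the factor $\underline j$ by $\underline i$, and gives zero if $\underline j$ is absent. The operator $E_{j,j}$ multiplies $v_\lambda$ by $1$ if $j>0$ and $\underline j$ is present, by $-1$ if $j<0$ and $\underline j$ is absent, and by $0$ otherwise. Thus $E_{l-k,l}$ lowers the energy by $k$, and
\begin{equation}\label{eq:covacuum}
\langle0|E_{l-k,l}=0\quad\text{unless}\quad 0<l<k.
\end{equation}
An infinite linear combination of the $E_{l-k,l}$ in which $k$ is bounded below acts on each $v_\lambda$ by a finite sum. In particular, we have the operators
\[
\alpha_k=\sum_{l\in\Z'}E_{l-k,l}\quad(k\neq0),\qquad \cF_{r+1}=\sum_{l\in\Z'}l^{r+1}E_{l,l}.
\]
The vacuum is annihilated by $\cF_{r+1}$ and by the $\alpha_k$ with $k>0$. The commutation relations that we need are $[\alpha_j,\alpha_k]=j\,\delta_{j+k,0}$ and
\begin{align}
[\cF_{r+1},E_{l+\mu,l}]&=\big((l+\mu)^{r+1}-l^{r+1}\big)E_{l+\mu,l},\label{eq:commF}\\
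\Big[\alpha_q,\sum_{l}f(l)E_{l+\mu,l}\Big]&=\sum_{l}(\Delta f)(l)\,E_{l+\mu-q,l}+\text{a scalar},\label{eq:commalpha}
\end{align}
where $(\Delta f)(l)=f(l)-f(l-q)$, and the scalar is zero unless $\mu=q$.

We write $[x^d]$ for the coefficient of $x^d$. \emph{Any term containing $1/s!$ is understood to be zero unless $s$ is a non-negative integer.}

\section{\texorpdfstring{$\cA$}{A}-operators of positive and negative order}\label{sec:A}

\begin{definition}
For positive integers $\mu_1,\dots,\mu_n$ with sum $|\mu|$, the \emph{disconnected $q$-orbifold $r$-spin Hurwitz number} is
\[
h^\bullet_{g;\vec\mu}=\bigg\langle\frac{(\alpha_q/q)^{|\mu|/q}}{(|\mu|/q)!}\,\frac{\cF_{r+1}^b}{b!\,(r+1)^b}\,\prod_{i=1}^n\frac{\alpha_{-\mu_i}}{\mu_i}\bigg\rangle,\qquad b=\frac{2g-2+n+|\mu|/q}{r}.
\]
The \emph{connected} numbers $h^\circ_{g;\vec\mu}$ are obtained from these by inclusion-exclusion.
\end{definition}

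Introduce formal variables $p_1,p_2,\dots$ and set
\[
G=\exp\Big(\frac{\alpha_q}{q\hbar}\Big)\exp\Big(\frac{\hbar^r\cF_{r+1}}{r+1}\Big),\qquad
\Gamma=\exp\Big(\sum_{\nu\geq1}\frac{p_\nu\alpha_{-\nu}}{\nu}\Big),\qquad Z=\langle G\,\Gamma\rangle.
\]
The operator $G$ is invertible, fixes the vacuum, and does not raise the energy. The number $h^\bullet_{g;\vec\mu}$ occurs in $Z$ with the power $\hbar^{rb-|\mu|/q}=\hbar^{2g-2+n}$, and inclusion-exclusion amounts to taking the logarithm. Therefore
\begin{equation}\label{eq:connected}
h^\circ_{g;\vec\mu}=[\hbar^{2g-2+n}]\,\frac{\partial^n\log Z}{\partial p_{\mu_1}\cdots\partial p_{\mu_n}}\bigg|_{p=0}.
\end{equation}

\begin{definition}
For every non-zero integer $\mu$, let $\cA_\mu=G\,\alpha_{-\mu}\,G^{-1}$.
\end{definition}

\begin{lemma}\label{lem:entries}
We have
\[
\cA_\mu=c_\mu+\sum_{k\in\Z,\ l\in\Z'}a_{k,l}(\mu)\,E_{l-k,l},
\]
where $c_\mu$ is a scalar and $a_{k,l}(\mu)\in\Q[[\hbar]]$ vanishes if $\mu+k<0$. For all $d\geq0$, $k$, and $l$, there is a polynomial $R_{d,k,l}$ of degree at most $2d$ such that, for every integer $\mu\neq0$,
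\begin{equation}\label{eq:entries}
[\hbar^d]\,a_{k,l}(\mu)=\frac{\mu^s}{s!}\,R_{d,k,l}(\mu),\qquad s=\frac{\mu+k+qd}{N}.
\end{equation}
Moreover, $R_{0,k,l}=1$, and $R_{d,-q,l}(0)=0$ for $d>0$.
\end{lemma}

\begin{proof}
Put
\[
Q(y)=\frac{(y+\mu)^{r+1}-y^{r+1}}{(r+1)\mu},\qquad t=\frac{\mu+k}{q}.
\]
We use $e^{X}Ye^{-X}=e^{\ad X}Y$ twice. By~\eqref{eq:commF}, the first conjugation turns $\alpha_{-\mu}$ into $\sum_l e^{\hbar^r\mu Q(l)}E_{l+\mu,l}$. By~\eqref{eq:commalpha}, the second one then gives
\begin{equation}\label{eq:difference}
a_{k,l}(\mu)=\frac{\Delta^t e^{\hbar^r\mu Q(l)}}{t!\,(q\hbar)^t},
\end{equation}
which by our convention is zero unless $t\in\Z_{\geq0}$. If $t\notin\Z$, the number $s=(t+d)/r$ is not an integer, and both sides of~\eqref{eq:entries} vanish. So let $t\in\Z$.

Define $\Pi_t(y)$ for all integers $t$ by $\Pi_{-1}=1$ and $\Pi_t=(y-l+qt)\,\Pi_{t-1}$. For any polynomial $f$ we have, expanding at $y=\infty$,
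\[
\frac{(\Delta^tf)(l)}{t!\,q^t}=[y^{-1}]\,\frac{f(y)}{\Pi_t(y)}.
\]
Indeed, for $t\geq0$ the right-hand side is the sum of the residues at $y=l-qi$ for $0\leq i\leq t$, and these residues are $(-1)^if(l-qi)/\big(q^t\,i!\,(t-i)!\big)$. For $t<0$ both sides vanish, because $1/\Pi_t$ is a polynomial. Hence, for all integers $t$,
\begin{equation}\label{eq:residue}
a_{k,l}(\mu)=\sum_{s\geq0}\hbar^{rs-t}\,\frac{\mu^s}{s!}\,[y^{-1}]\,\frac{Q(y)^s}{\Pi_t(y)}.
\end{equation}

Now put $w=1/y$ and write
\[
Q(y)=y^r\exp\Big(\sum_{j\geq1}b_j\mu^jw^j\Big),\qquad
\frac1{\Pi_t(y)}=y^{-t-1}\exp\Big(\sum_{j\geq1}\sigma_j(t)\,w^j\Big).
\]
The $b_j$ are rational constants, since $Q$ is homogeneous in $(y,\mu)$ and monic of degree $r$ in $y$. The definition of $\Pi_t$ gives $\sigma_j(-1)=0$ and $\sigma_j(t)-\sigma_j(t-1)=(l-qt)^j/j$, so $\sigma_j$ is given on all of $\Z$ by one polynomial of degree $j+1$. With $d=rs-t$, we obtain
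\begin{equation}\label{eq:R}
[y^{-1}]\,\frac{Q(y)^s}{\Pi_t(y)}=[w^d]\exp\Big(\sum_{j\geq1}\big(s\,b_j\mu^j+\sigma_j(t)\big)w^j\Big).
\end{equation}
This is zero for $d<0$, so no negative powers of $\hbar$ occur in~\eqref{eq:residue}. For $d\geq0$, define $R_{d,k,l}(\mu)$ as the right-hand side of~\eqref{eq:R} with $t=(\mu+k)/q$ and $s=(t+d)/r$. Then~\eqref{eq:entries} holds, and $R_{0,k,l}=1$. The coefficient of $w^j$ in the exponent is a polynomial in $\mu$ of degree at most $j+1\leq2j$, so $\deg R_{d,k,l}\leq2d$. Finally, if $k=-q$ and $\mu=0$, then $t=-1$ and the whole exponent vanishes.
\end{proof}

\section{Quasi-polynomiality}\label{sec:poly}

We can now prove the main result of~\cite{KLPS}.

\begin{theorem}\label{thm:main}
Let $g\geq0$ and $n\geq1$ satisfy $\chi\coloneqq2g-2+n>0$. For each $\vec\eta\in\{0,\dots,N-1\}^n$ there is a polynomial $P_{g,\vec\eta}$, of degree at most $2\chi$ in each variable, such that
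\[
h^\circ_{g;\vec\mu}=\prod_{i=1}^n\frac{\mu_i^{m_i}}{m_i!}\cdot P_{g,\vec\eta}(\mu_1,\dots,\mu_n)
\]
for all positive $\mu_i=Nm_i+\eta_i$ with $m_i\in\Z$. These polynomials are symmetric, that is, invariant under simultaneous permutations of the $\mu_i$ and the $\eta_i$.
\end{theorem}

\begin{remark}
The degree bound is the one found in~\cite{KLPS}. As there, the sharp bound $3g-3+n$ on the total degree is not part of the statement; it follows from the ELSV-type formula of~\cite{DKPS}.
\end{remark}

The divisibility argument is the following elementary lemma.

\begin{lemma}\label{lem:division}
Suppose that a function $f$ on the non-zero integers is a finite sum of terms
\[
\frac{\mu^{s-1}}{s!}\,R(\mu),\qquad s=\frac{\mu+a}{N},
\]
in each of which $a$ is a positive integer and $R$ is a polynomial of degree at most $D$. Suppose also that $f(\mu)=0$ for all $\mu<0$. Then for each $\eta\in\{0,\dots,N-1\}$ there is a polynomial $P$ of degree less than $D$ such that $f(\mu)=\frac{\mu^m}{m!}P(\mu)$ for all positive $\mu=Nm+\eta$.
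\end{lemma}

\begin{proof}
Let $\mu=Nm+\eta$. A term contributes only if $j=(\eta+a)/N$ is an integer, and then $j\geq1$ and $s=m+j$. Choose a positive integer $K$ that is at least as large as all these $j$. For every integer $m$ with $\mu\neq0$,
\[
\frac{\mu^{s-1}}{s!}=\frac{\mu^m}{(m+K)!}\cdot\mu^{j-1}(m+j+1)\cdots(m+K).
\]
Thus $f(\mu)=\frac{\mu^m}{(m+K)!}S(m)$, where $S$ is a polynomial of degree less than $D+K$. At $m=-1,\dots,-K$ we have $\mu<0$ and $\mu^m/(m+K)!\neq0$, so $S(m)=0$. Take $P=S(m)/\big((m+1)\cdots(m+K)\big)$, regarded as a polynomial in $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The case $n\geq2$.} For an operator $\cB$, put $\langle\cB\rangle_p=\langle\cB\,G\,\Gamma\rangle/Z$. We have $\cA_\mu G=G\alpha_{-\mu}$. If $\mu>0$, then $\alpha_{-\mu}\Gamma=\mu\,\partial\Gamma/\partial p_\mu$, and if $\mu<0$, then $\alpha_{-\mu}\Gamma|0\rangle=p_{-\mu}\Gamma|0\rangle$. Therefore
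\begin{equation}\label{eq:key}
\langle\cA_\mu\rangle_p=\begin{cases}\mu\,\partial\log Z/\partial p_\mu&\text{if }\mu>0,\\ p_{-\mu}&\text{if }\mu<0.\end{cases}
\end{equation}
Fix $\mu_2,\dots,\mu_n>0$. Let $\partial$ denote $\partial^{n-1}/\partial p_{\mu_2}\cdots\partial p_{\mu_n}$ followed by evaluation at $p=0$, and define
\[
f(\mu)=\frac1\mu\,[\hbar^\chi]\,\partial\langle\cA_\mu\rangle_p.
\]
By~\eqref{eq:connected} and~\eqref{eq:key}, we have $f(\mu)=h^\circ_{g;\mu,\mu_2,\dots,\mu_n}$ for $\mu>0$. For $\mu<0$ we have $f(\mu)=0$, because $\chi>0$ and $p_{-\mu}$ does not depend on $\hbar$.

We now insert Lemma~\ref{lem:entries}. The scalar $c_\mu$ is killed by $\partial$, so~\eqref{eq:covacuum} gives
\[
\partial\langle\cA_\mu\rangle_p=\sum_{0<l<k}a_{k,l}(\mu)\,e_{k,l},\qquad e_{k,l}\coloneqq\partial\langle E_{l-k,l}\rangle_p.
\]
The series $e_{k,l}$ do not depend on $\mu$, and they have two further properties.
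\begin{itemize}
\item They vanish for $k>\mu_2+\dots+\mu_n$, so the sum is finite. Indeed, $E_{l-k,l}$ lowers the energy by $k$ and $G$ does not raise it, so every monomial $p_{\nu_1}p_{\nu_2}\cdots$ in $\langle E_{l-k,l}\rangle_p$ has $\nu_1+\nu_2+\cdots\geq k$.
\item They contain no negative powers of $\hbar$. Indeed, $G\,\Gamma|0\rangle=\exp(\sum_\nu p_\nu\cA_\nu/\nu)|0\rangle$. The scalars $c_\nu$ multiply this vector by an overall factor, which cancels in the ratio $\langle E_{l-k,l}\rangle_p$. Once they are removed, the numerator and the denominator are power series in $p$ over $\Q[[\hbar]]$, and the denominator equals $1$ at $p=0$.
\end{itemize}
Hence, by~\eqref{eq:entries}, $f$ is the finite sum
\[
f(\mu)=\sum_{0<l<k}\ \sum_{d=0}^{\chi}\big([\hbar^{\chi-d}]\,e_{k,l}\big)\,\frac{\mu^{s-1}}{s!}\,R_{d,k,l}(\mu),\qquad s=\frac{\mu+k+qd}{N}.
\]
Since $k+qd>0$, Lemma~\ref{lem:division} applies with $D=2\chi$.

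So, for fixed $\vec\eta$, the ratio $h^\circ_{g;\vec\mu}\big/\prod_i(\mu_i^{m_i}/m_i!)$ is a polynomial of degree less than $2\chi$ in $\mu_1$ whenever the other variables are fixed. By the symmetry of~\eqref{eq:connected}, the same is true for every $\mu_i$. Lagrange interpolation at $2\chi$ fixed nodes, applied to one variable after another, shows that the ratio is a polynomial in all the variables. This polynomial is determined by its values, so it inherits the symmetry of the Hurwitz numbers.

\smallskip
\emph{The case $n=1$.} Let $\mu>0$. For energy reasons, only the term of degree $\mu/q$ in $\exp(\alpha_q/q\hbar)$ contributes to $\langle G\alpha_{-\mu}\rangle$, and only the term of degree $\mu/q-1$ contributes to $\langle\alpha_qG\alpha_{-\mu}\rangle$. Comparing them, we get
\[
\hbar\mu\,\langle G\alpha_{-\mu}\rangle=\langle\alpha_qG\alpha_{-\mu}\rangle=\langle\alpha_q\cA_\mu\rangle=\sum_{-q<l<0}a_{-q,l}(\mu).
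\]
Thus~\eqref{eq:connected} and~\eqref{eq:entries} give, for all $g\geq0$,
\begin{equation}\label{eq:onepoint}
h^\circ_{g;\mu}=\frac1{\mu^2}\,[\hbar^{2g}]\sum_{-q<l<0}a_{-q,l}(\mu)=\frac{\mu^{s-1}}{s!}\sum_{-q<l<0}\frac{R_{2g,-q,l}(\mu)}{\mu},
\end{equation}
where $s=(\mu+q(2g-1))/N$. The second equality also holds for $\mu<0$, and both of its sides are then zero, since $\mu-q<0$. If $g\geq1$, then $q(2g-1)>0$, and $R_{2g,-q,l}(\mu)/\mu$ is a polynomial by Lemma~\ref{lem:entries}. So Lemma~\ref{lem:division} applies with $D=4g-1=2\chi+1$.
\end{proof}

\begin{remark}
For example, let $q=r=g=n=1$. Then $s=\mu+1$, and~\eqref{eq:R} gives $R_{2,-1,-1/2}(\mu)=(\mu^3-\mu)/24$. The root $\mu=-1$ is the one found in Lemma~\ref{lem:division}, and~\eqref{eq:onepoint} becomes the familiar formula $h^\circ_{1;\mu}=\frac{\mu^\mu}{\mu!}\cdot\frac{\mu-1}{24}$.
\end{remark}

\section{The unstable correlation functions}\label{sec:unstable}

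Let $X=ze^{-z^N}$ and $X_i=X(z_i)$, and put $F_{g,n}=\sum_{\vec\mu}h^\circ_{g;\vec\mu}X_1^{\mu_1}\cdots X_n^{\mu_n}$. The first formula below is due to~\cite{MSS}, and the second to~\cite[Theorem 5.2]{KLPS}.

\begin{proposition}
We have
\[
dF_{0,1}=z^q\,\frac{dX}{X},\qquad d_1d_2F_{0,2}=\frac{dz_1\,dz_2}{(z_1-z_2)^2}-\frac{dX_1\,dX_2}{(X_1-X_2)^2}.
\]
\end{proposition}

\begin{proof}
Since $X^{-\mu}=\sum_{s\geq0}\mu^sz^{Ns-\mu}/s!$, the case $d=0$ of Lemma~\ref{lem:entries} reads
\begin{equation}\label{eq:classical}
a_{k,l}(\mu)\big|_{\hbar=0}=[z^k]\,X^{-\mu}.
\end{equation}
By~\eqref{eq:onepoint} and integration by parts,
\[
\mu\,h^\circ_{0;\mu}=\frac q\mu\,[z^{-q}]\,X^{-\mu}=\frac1\mu\Res_{z=0}X^{-\mu}\,d(z^q)=\Res_{z=0}\frac{z^q\,dX}{X^{\mu+1}}=[X^\mu]\,z^q,
\]
which is the first formula.

Next, $c_\mu=\langle\cA_\mu\rangle$, so~\eqref{eq:connected} gives $\mu\nu\,h^\circ_{0;\mu,\nu}=[\hbar^0]\langle(\cA_\mu-c_\mu)(\cA_\nu-c_\nu)\rangle$. By~\eqref{eq:classical}, the operator $\cA_\mu-c_\mu$ reduces at $\hbar=0$ to $\sum_{k\neq0}([z^k]X^{-\mu})\,\alpha_k$; the term $k=0$ drops out because $\sum_lE_{l,l}=0$ on $\cV_0$. Hence
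\[
\mu\nu\,h^\circ_{0;\mu,\nu}=\sum_{k\geq1}k\,\big([z^k]X^{-\mu}\big)\big([z^{-k}]X^{-\nu}\big)
=\Res_{z_1=0}\,\Res_{z_2=0}X_1^{-\mu}X_2^{-\nu}\,\frac{dz_1\,dz_2}{(z_1-z_2)^2}.
\]
With the kernel $dX_1\,dX_2/(X_1-X_2)^2$ instead, this iterated residue is zero, since $\mu+\nu>0$. The difference of the two kernels is $d_1d_2\log\frac{z_1-z_2}{X_1-X_2}$, which is regular at the origin. So its coefficient of $X_1^{\mu-1}X_2^{\nu-1}dX_1\,dX_2$ is $\mu\nu\,h^\circ_{0;\mu,\nu}$, which is the second formula.
\end{proof}

\end{document}
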